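\documentclass[aps,prl,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Is Dark Energy a Casimir Effect of the Electron?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Suppose, with Cahill, that the ground-state energy was renormalized to zero at an early time $t^*$. If the energy is averaged over a short time $\tau$, this one assumption fixes the dark-energy density in ordinary quantum field theory, with no momentum cutoffs. For free fields of spin 0, $1/2$, and 1 in a classical metric, I show that the density is $H^2(t^*)$ times an explicit integral, and I bound the remainder for all masses. Bosons and fermions both contribute positively, heavy fields decouple, and the pressure is minus the density. For $t^*=10^{-5}$~s and a Gaussian average with $\hbar/\tau$ between 10 and 70~MeV, the electron supplies about a fifth to a half of the observed density. Electrons, muons, and pions supply all of it at a value between 90 and 100~MeV. No grand-unified masses are needed.
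\end{abstract}
\maketitle

Distant supernovas~\cite{SN} and the microwave background~\cite{Planck} are well described by a flat universe that contains, besides matter and radiation, a dark energy with pressure $p=-\rho$. In units with $\hbar=c=1$, its density is
\begin{equation}
\rho_{\rm obs}\approx2.5\times10^{-47}\GeV^4 .
\label{obs}
\end{equation}

Cahill~\cite{Cahill} has proposed that this density was left over when the zero-point energy was renormalized at an early time $t^*$. He assumed that the universe responds only to momenta above the Hubble rate $H(t)$, and that the energy of those above $H_*=H(t^*)$ was canceled for good. The momenta in between give
\begin{equation}
\rho_C(t)=\frac{\la M\ra}{12\pi^2}\left(H_*^3-H^3(t)\right),
\label{cahill}
\end{equation}
where $\la M\ra$ is the sum of the boson masses minus that of the fermion masses, counted with their polarizations. For $t^*=10^{-5}$~s, in the QCD era, this fits the data if $\la M\ra\approx10^{14}$~GeV. But both cutoffs are put in by hand, and the pressure is not computed. The known particles give an $\la M\ra$ that has the wrong sign and is eleven orders of magnitude too small.

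Other accounts of zero-point dark energy keep a term proportional to the curvature times the square of a cutoff near the Planck mass~\cite{cutoff}, or impose Pauli's sum rules, which require new particles~\cite{Pauli}. The running-vacuum approach~\cite{RVM} needs no cutoff and finds a variation of order $m^2H^2$, but takes the present density as an input. Here I keep only Cahill's idea of a renormalization at $t^*$ and compute what field theory then leaves behind.

Let the metric be classical and spatially flat, with scale factor $a(t)$ and $a(t^*)=1$. Let $H$ be positive and nonincreasing, with
\begin{equation}
|d^jH/dt^j|\le C_0H^{j+1},\qquad j\le8,
\label{smooth}
\end{equation}
as it is for any mixture of radiation, matter, and positive vacuum energy. As in~\cite{Cahill}, the fields are free. They are finitely many minimally or conformally coupled scalars, spin-$1/2$ fields, and vectors. The index $\alpha$ runs over their polarizations, of which a Dirac field has four. For now all masses $m_\alpha$ are positive. A \emph{state} means a homogeneous, isotropic state, Gaussian or not, for which the integrals $E_\alpha$ of Eq.~(\ref{E}) are finite. These integrals measure its excitation energy.

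Covariant renormalization fixes the stress tensor up to multiples of $g_{\mu\nu}$, of the Einstein tensor, and of tensors with four derivatives of the metric~\cite{Wald}. I use fourth-order adiabatic subtraction~\cite{adiabatic} and add a free vacuum-energy density $\rho_d$. The subtraction leaves no $H^2$ term in the energy of the adiabatic vacuum, so it amounts to using the measured, long-distance value of Newton's constant. The four-derivative terms are of order $H_*^4\approx10^{-78}\GeV^4$.

In an expanding universe, the energy density at one instant is in general unbounded below, so a ground state must be defined by an average over time. Let
\begin{equation}
f(t)=\frac1\tau\,\varphi\!\left(\frac{t-t^*}{\tau}\right),\quad
\hat\varphi(y)=\int\!\varphi(x)\,e^{-ixy}dx,
\end{equation}
where $\varphi\ge0$ is smooth and has compact support and unit integral. The one assumption of the model is that \emph{the lowest possible energy density at $t^*$ is zero}:
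\begin{equation}
\min_{\rm states}\int f(t)\,\rho(t)\,dt=0 .
\label{assume}
\end{equation}
This condition fixes the constant $\rho_d$. It does not require the hot universe to have been in the minimizing state.

I will prove two statements, neither of which depends on (\ref{assume}). In them and below, $C$, a small number $\delta>0$, and the constants in $O(\cdot)$ depend only on $C_0$ and $\varphi$.

The first is that if $H_*\tau\le\delta$, then the minimum of $\int f\,(\rho-\rho_d)\,dt$ over all states exists and equals $-Q$, where
\begin{equation}
Q=\sum_\alpha\left[\frac{H_*^2}{32\pi^2}\!\int_0^\infty\!\frac{k^2dk}{\om}\,
\kappa_\alpha^2\,|\hat\varphi(2\om\tau)|^2+R_\alpha\right].
\label{Q}
\end{equation}
Here $\om=\sqrt{k^2+m_\alpha^2}$,
\begin{equation}
\kappa=\begin{cases}
2+m^2/\om^2&\text{minimal scalar,}\\
m^2/\om^2&\text{conformal scalar,}\\
mk/\om^2&\text{spin }1/2,\\
m^2/\om^2&\text{transverse vector,}\\
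2-m^2/\om^2&\text{longitudinal vector,}
\end{cases}
\label{kappa}
\end{equation}
and, with $\ln_+x=\max(\ln x,0)$,
\begin{equation}
|R_\alpha|\le\frac{C\,H_*^3}{\tau(1+m_\alpha\tau)}
+C\,H_*^4\ln_+\frac{H_*}{m_\alpha}.
\label{R}
\end{equation}

The second is that in every state, at all times $t\ge t^*$ for which $1+\ln a\le\delta\,m_\alpha/H_*$ for each $\alpha$,
\begin{equation}
|\rho-\rho_d|+|p+\rho_d|\le C\sum_\alpha
\left[\frac{E_\alpha}{a^3}+\frac{H_*^5(1+\ln a)}{m_\alpha}\right].
\label{late}
\end{equation}
The restriction on $t$ is mild, since $m/H_*>10^7$ even for a mass of 1~meV when $t^*=10^{-5}$~s.

The assumption (\ref{assume}) therefore gives
\begin{equation}
\rho_d=Q,
\label{main}
\end{equation}
and (\ref{late}) shows that this density, with pressure $-Q$, is what remains after the excitations have redshifted away. Every integral in (\ref{Q}) is positive, whatever the statistics. The reason is that expansion excites virtual pairs in the adiabatic vacuum. A state of lower energy can be made by removing the pairs that live longer than $\tau$, and so the adiabatic vacuum lies above the zero set at $t^*$.

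States that minimize a time-averaged energy were introduced by Olbermann~\cite{Olbermann} for scalars and later extended to fermions~\cite{Nadal}. The mode-by-mode minimization below is his idea. Degner~\cite{Degner} studied the energy density of these states in de Sitter space, and Hack~\cite{Hack} in standard cosmology with the cosmological constant left free. What is new here, to my knowledge, is the value (\ref{Q})--(\ref{R}) of the renormalized minimum for all these fields and expansion laws, and its use to fix the dark energy. The first statement is also the optimal quantum energy inequality for homogeneous, isotropic states. The inequalities valid for general states~\cite{Fewster} allow the far larger negative density $O(\tau^{-4})$.

The derivation begins by reducing all the fields to one pair of equations. A mode of comoving momentum $\mathbf q$ has $k=|\mathbf q|/a$. The Lagrangian of a boson mode $X$ is $\frac12z^2(|\dot X|^2-\om^2|X|^2)$. For a minimal scalar, $z^2=a^3$. For a transverse vector, and for $X=a\phi$ with $\phi$ a conformal scalar, $z^2=a$. For a longitudinal vector, eliminating the time component gives $z^2=am^2/\om^2$. Set
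\begin{equation}
b=\frac{z(\om X+i\dot X)}{\sqrt{2\om}},\qquad
g=\frac{d}{dt}\ln(z\sqrt\om),
\end{equation}
and let $b'$ be the same operator for $-\mathbf q$.

For a fermion of given helicity, the two chiral components $\Psi$ of $a^{3/2}\psi$ obey
\begin{equation}
i\dot\Psi=\begin{pmatrix}k&m\\m&-k\end{pmatrix}\Psi .
\end{equation}
Set $\tan\theta=m/k$ and $g=\dot\theta/2$. Let $b$ and $b'^\dagger$ be the components of $\Psi$ along the eigenvectors $(\cos\frac\theta2,\sin\frac\theta2)$ and $(-\sin\frac\theta2,\cos\frac\theta2)$.

With $\sigma=1$ for bosons and $\sigma=-1$ for fermions, the equations of motion are in every case
\begin{equation}
\dot b=-i\om b+g\,b'^\dagger,\qquad
\dot b'=-i\om b'+\sigma g\,b^\dagger,
\label{eom}
\end{equation}
and $\dot k=-Hk$ gives $g=\kappa H/2$ with $\kappa$ as in (\ref{kappa}). Equations of this form go back to Zel'dovich and Starobinsky~\cite{ZS}. In terms of $S=1+\sigma\la b^\dagger b+b'^\dagger b'\ra$ and $Z=2\la b'b\ra$, the energy and pressure per mode are
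\begin{equation}
e=\frac{\sigma\om}{2}S,\qquad
P=\frac{\sigma k^2}{6\om}S-\frac{\kappa\om}{6}\re Z .
\label{eP}
\end{equation}
They obey $\dot e=-3HP$, because $\dot S=2\sigma g\re Z$. The renormalized density and pressure are
\begin{align}
\rho&=\rho_d+\sum_\alpha\int\!\frac{d^3q}{(2\pi a)^3}\,(e-e_\ad),\nonumber\\
p&=-\rho_d+\sum_\alpha\int\!\frac{d^3q}{(2\pi a)^3}\,(P-P_\ad),
\label{ren}
\end{align}
with subtractions $e_\ad$ and $P_\ad$ that will be given shortly.

To solve (\ref{eom}), take any solution with $|r|<1$ of the Riccati equation
\begin{equation}
\dot r=-2i\om r+g\,(1-\sigma r^2).
\label{ric}
\end{equation}
Define $\nu^2=1-\sigma|r|^2$ and $\Theta=\int_{t^*}^t(\om+\sigma g\im r)\,dt'$. The operators
\begin{equation}
c=\frac{e^{i\Theta}}{\nu}(b-r\,b'^\dagger),\qquad
c'=\frac{e^{i\Theta}}{\nu}(b'-\sigma r\,b^\dagger)
\end{equation}
are canonical. They are also constant, because the time derivative of each expression in parentheses is $-(i\om+\sigma gr)$ times itself, while $\dot\nu=-\sigma g\,\nu\re r$. A state thus enters only through the constants $n=\la c^\dagger c\ra$, $n'=\la c'^\dagger c'\ra$, and $\zeta=2\la c'c\ra$. With $s=1+\sigma(n+n')$, one finds
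\begin{align}
\nu^2S&=(1+\sigma|r|^2)\,s+2\sigma\re(\bar r\,e^{-2i\Theta}\zeta),\nonumber\\
\nu^2Z&=2rs+e^{-2i\Theta}\zeta+\sigma r^2e^{2i\Theta}\bar\zeta .
\label{SZ}
\end{align}

By the Schwarz inequality, $|\zeta|^2/4$ is at most $n(1+\sigma n')$ and at most $n'(1+\sigma n)$. Taking the geometric mean of these bounds and using $2\sqrt{xy}\le x+y$ twice gives
\begin{equation}
|\zeta|^2\le(n+n')(2+\sigma n+\sigma n')=\sigma(s^2-1).
\label{pos}
\end{equation}
Every pair $(s,\zeta)$ with $s>0$ that saturates (\ref{pos}) is realized by a squeezed vacuum of $c$ and $c'$.

Equation (\ref{ric}) has a unique formal solution $r_1+r_2+\dots$ in which $r_n$ contains $n$ time derivatives:
\begin{equation}
r_1=\frac{g}{2i\om},\quad
r_{n+1}=\frac{i}{2\om}\Big(\dot r_n+\sigma g\!\sum_{j+l=n}\!r_jr_l\Big).
\label{series}
\end{equation}
This is the adiabatic expansion. Inserting it in (\ref{SZ}) and (\ref{eP}) with $s=1$ and $\zeta=0$, and keeping the terms with at most four derivatives, gives $e_\ad$ and $P_\ad$. For instance,
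\begin{equation}
\frac{e_\ad}{\om}=\frac\sigma2+|r_1|^2+|r_2|^2+2\re(\bar r_1r_3)+\sigma|r_1|^4 .
\label{ead}
\end{equation}
Since $\dot e=-3HP$ holds order by order, the renormalized energy is conserved: $\dot\rho=-3H(\rho+p)$.

Next I show that an exact solution stays close to the sum $\tilde r=r_1+\dots+r_5$. On an interval $I$ containing $t^*$, let $\ep=\sup_IH/\om$ and $L=1+\int_IH\,dt$, and suppose that $\ep L\le4\delta$. The time derivatives of $\ln\om$, $k/\om$, and $m/\om$ are $H$ times polynomials in $k/\om$ and $m/\om$. So (\ref{smooth}) and (\ref{series}) give $|\partial_t^jr_n|\le CH^j\ep^n$ for $n\le5$ and $j\le4$, whatever the mass.

Choose $r(t^*)=\tilde r(t^*)$. The difference $D=r-\tilde r$ obeys
\begin{align}
\dot D&=-2i\om D-\sigma g\,(2\tilde r+D)D-\Delta,\label{D}\\
\Delta&=\dot r_5+\sigma g\sum_{j,l\le5,\ j+l\ge5}r_jr_l ,\nonumber
\end{align}
where $|\partial_t^j\Delta|\le CH^{j+1}\ep^5$ for $j\le3$. The term $-2i\om D$ does not change $|D|$. As long as $|D|\le\ep$, the rate of change of $|D|$ is therefore at most $CH(\ep|D|+\ep^5)$. Since $\ep L\le4\delta$, Gronwall's inequality gives
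\begin{equation}
|D|\le C\ep^5L .
\label{gron}
\end{equation}
For small $\delta$ this is less than $\ep$, so it holds throughout $I$. Equations (\ref{eP}) and (\ref{SZ}) now imply
\begin{equation}
|e-e_\ad|+|P-P_\ad|\le C\om\left(\ep^5L+|s-1|+|\zeta|\right).
\label{mode}
\end{equation}

I use this solution $r$ for the \emph{fast} modes, those with $\om_*=\om(t^*)\ge H_*/\delta$. For the remaining \emph{slow} modes I use the solution with $r(t^*)=0$. The integrals that are required to be finite are
\begin{equation}
E_\alpha=\int d^3q\;\om_*\left(|s-1|+|\zeta|\right).
\label{E}
\end{equation}
They are finite, for example, for a thermal distribution of quanta.

The bound (\ref{late}) follows at once. Under its hypothesis all modes are fast. On $I=[t^*,t]$ one has $L=1+\ln a$ and $\ep\le H_*/\om(t)$, so $\ep L\le\delta$. Insert (\ref{mode}) in (\ref{ren}), and use $\om\le\om_*$ and $\int d^3k/\om^4=\pi^2/m$.

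I turn to the minimum. By (\ref{eP}) and (\ref{SZ}), the averaged energy of a mode is
\begin{equation}
\int f\,a^{-3}e\,dt=\sigma As+\re(B\zeta),
\end{equation}
where
\begin{align}
A&=\int f\,\frac{\om\,(1+\sigma|r|^2)}{2a^3\nu^2}\,dt,\nonumber\\
B&=\int f\,u\,e^{-2i\Theta}dt,\qquad u=\frac{\om\,\bar r}{a^3\nu^2}.
\end{align}
For bosons $A>|B|$, since $f\ge0$. Subject to (\ref{pos}), the averaged energy is least at $s=A/W$ and $\zeta=-\bar B/W$, where $W=\sqrt{A^2-\sigma|B|^2}$. These values saturate (\ref{pos}), so a state attains them. The minimum is
\begin{equation}
\sigma W=\sigma A-\frac{|B|^2}{A+W}.
\label{min}
\end{equation}
The last term has the same sign for bosons and fermions.

To evaluate (\ref{min}) for a fast mode, put $x=(t-t^*)/\tau$. Let $I$ correspond to a fixed interval of $x$ that contains $0$ and a neighborhood of the support of $\varphi$. On $I$, the quantities $a$, $H$, and $\om$ differ from their values at $t^*$ by factors $1+O(H_*\tau)$. Hence $\ep\le2\delta$ and $L\le2$, and (\ref{gron}) applies. Differentiating (\ref{D}) repeatedly gives $|\partial_t^jD|\le C\om^j\ep^5$ for $j\le4$, and so
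\begin{equation}
r=r_1+O(\ep^2),\qquad|\partial_t^jr|\le CH_*^j\ep\quad(j\le4).
\label{symbol}
\end{equation}

Introduce the small number $\eta=H_*\tau+H_*/\om_*\le2\delta$ and the variable $y=\Theta/(\om_*\tau)$. Since $\om\bar r_1=i\kappa H/4$, the bounds (\ref{symbol}) show that
\begin{equation}
\frac{u}{H_*}-\frac{i\kappa_*}{4}\quad\text{and}\quad\frac{dy}{dx}-1
\end{equation}
are $O(\eta)$, together with their first four $x$ derivatives. Here $\kappa_*=\kappa(t^*)$. In terms of $y$,
\begin{equation}
B=H_*\!\int\!F(y)\,e^{-2i\om_*\tau y}dy,\quad
F=\varphi(x)\,\frac{u}{H_*}\frac{dx}{dy}.
\end{equation}
The function $F(y)-i\kappa_*\varphi(y)/4$ has bounded support, and it and its first four derivatives are $O(\eta)$. Four integrations by parts then give
\begin{equation}
B=\frac{i\kappa_*H_*}{4}\,\hat\varphi(2\om_*\tau)
+O\!\left(\frac{H_*\,\eta}{(1+\om_*\tau)^4}\right).
\label{B}
\end{equation}

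In particular, $|B|\le CH_*(1+\om_*\tau)^{-4}$ and $A+W=\om_*[1+O(\eta)]$. By (\ref{mode}) with $s=1$ and $\zeta=0$, the term $\sigma A$ equals $\int fa^{-3}e_\ad\,dt$ up to $O(H_*^5/\om_*^4)$. Because $H_*/\om_*=\eta/(1+\om_*\tau)$, all the errors fit in one bound:
\begin{align}
\sigma W-\!\int\!\frac{f\,e_\ad}{a^3}\,dt
={}&-\frac{\kappa_*^2H_*^2}{16\,\om_*}\,|\hat\varphi(2\om_*\tau)|^2\nonumber\\
&+O\!\left(\frac{H_*^3}{\om_*^2(1+\om_*\tau)^2}\right).
\label{permode}
\end{align}
Integrated with $d^3q/(2\pi)^3$, the first term on the right gives the integral in (\ref{Q}). Since $k^2dk\le\om^2d\om$, the error integrates to at most the first term of (\ref{R}).

Slow modes exist only if $m<H_*/\delta$. For them, (\ref{ric}) gives $|r|\le\tan\int_I|g|\,dt\le1/2$, so that $A$ and $|B|$ are $O(\om_*)$. By (\ref{ead}), each of the three explicit terms in (\ref{permode}) is then $O(H_*^4/\om_*^3)$. Their integral over the slow modes is at most $CH_*^4\ln[H_*/(\delta m)]$. This lies within (\ref{R}), because here $m\tau\le1$ and $H_*^4\le H_*^3/\tau$.

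Finally, the minimizing values of $|s-1|$ and $|\zeta|$ are bounded for slow modes and are $O(|B|/\om_*)$ for fast ones. The minimizing state therefore has finite $E_\alpha$. This completes the proof of (\ref{Q})--(\ref{R}).

Photons and massless fermions are conformally invariant and have $g=0$. Their energy density is a nonnegative term that falls as $a^{-4}$, plus a state-independent term $O(H^4)$ from the trace anomaly~\cite{BD}. They change $Q$ and the late-time density only by $O(H_*^4)$.

The same inequality rules out the term linear in the masses in (\ref{cahill}). Suppose that the density of some state followed that curve, which in the radiation era is $\rho=\rho_d[1-(t^*/t)^3]$. Take $\varphi$ supported in $[0,1]$ and $\tau=\delta/H_*$, with $\delta\le1/12$. Then $\int f\rho\,dt\le6\delta\rho_d\le\rho_d/2$, and so $\rho_d\le2Q$. For this $\tau$, a polarization with $m\ge H_*$ contributes at most $CH_*^5/m$ to $Q$. At $m=10^{14}$~GeV, that is smaller than $mH_*^3$ by a factor of order $(H_*/m)^2\approx10^{-67}$.

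I have not extended the proof to interacting fields, but a formal argument suggests what happens. Let $|n\ra$ be the levels in a volume $V$, let $\Omega_n$ be their excitation energies, and let $\mathcal P$ be the volume integral of the pressure. Expansion mixes $|n\ra$ into the vacuum with an amplitude of modulus $3H_*|\la n|\mathcal P|0\ra|/\Omega_n^2$. Second-order perturbation theory for the time-averaged Hamiltonian then gives
\begin{equation}
Q\simeq\frac{9H_*^2}{V}\sum_{n\ne0}
\frac{|\la n|\mathcal P|0\ra|^2}{\Omega_n^3}\,|\hat\varphi(\Omega_n\tau)|^2 .
\end{equation}
This is Inglis's cranking formula~\cite{Inglis} with a frequency filter. It is positive and reduces to (\ref{Q}) for free pairs. It involves only physical states of low energy, and so in the estimates that follow I count free pions in place of quarks.

Take Cahill's time $t^*=10^{-5}$~s, for which $H_*=1/(2t^*)=3.29\times10^{-20}$~GeV. Let $\varphi$ be the Gaussian of unit variance, so that $|\hat\varphi(2\om\tau)|^2=e^{-4\om^2\tau^2}$. Cutting it off smoothly beyond ten widths makes its support compact and changes no digit below. I have not evaluated the pure number $C$, but for $1/\tau\le100$~MeV the scale $H_*^3/\tau$ of the remainder is below $4\times10^{-60}\GeV^4$.

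A Dirac field contributes
\begin{equation}
\rho_{\rm Dirac}=\frac{m^2H_*^2}{8\pi^2}\int_0^\infty\frac{k^4dk}{\om^5}\,e^{-4\om^2\tau^2}.
\end{equation}
If $m\tau\ll1$, split the integral at a momentum $K$ with $m\ll K\ll1/\tau$. The two parts are $\ln(2K/m)-4/3$ and $-\ln(2K\tau)-\gamma/2$, where $\gamma$ is Euler's constant. The neutrinos are thus negligible, and the electron gives
\begin{align}
\rho_e&\approx\frac{m_e^2H_*^2}{8\pi^2}\left[\ln\frac1{m_e\tau}-\frac43-\frac\gamma2\right]\nonumber\\
&=3.58\times10^{-48}\left[\ln\frac1{m_e\tau}-1.62\right]\GeV^4 .
\label{electron}
\end{align}
As $1/\tau$ runs from 10 to 70~MeV, $\rho_e$ runs only from $0.5$ to $1.2\times10^{-47}\GeV^4$. The electron mass and the time $t^*$ therefore set both the sign and the order of magnitude of (\ref{obs}). Since $H_*^2\sim GT_*^4$ at the temperature $T_*$, the result has the form $Gm^6$ guessed by Zel'dovich~\cite{Zeldovich}.

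For the muon and for each pion, put $\beta=4m^2\tau^2$ and $v=k^2/m^2$. In units of $m^2H_*^2/8\pi^2$, their contributions are
\begin{align}
\text{muon:}&\quad\frac{3\sqrt\pi}{8}\,\frac{e^{-\beta}}{\beta^{5/2}}
\left\la\frac{1}{(1+v)^{5/2}}\right\ra,\nonumber\\
\text{pion:}&\quad\frac{\sqrt\pi}{16}\,\frac{e^{-\beta}}{\beta^{3/2}}
\left\la\frac{(3+2v)^2}{(1+v)^{5/2}}\right\ra,
\end{align}
the pions being minimally coupled. The averages have the weights $v^{3/2}e^{-\beta v}$ and $v^{1/2}e^{-\beta v}$. Both averaged functions are decreasing and convex. Each average therefore lies between the value at $v=0$ and the value at the mean of $v$, which is $5/(2\beta)$ for the muon and $3/(2\beta)$ for a pion.

For $1/\tau\le70$~MeV these particles add less than one percent to $\rho_e$. In units of $m_e^2H_*^2/8\pi^2$, the electron, the muon, and the three pions give at most $3.6$, $1.7$, and $0.7$ at 90~MeV. At 100~MeV they give at least $3.6$, $2.5$, and $4.2$. Heavier particles are negligible. In the same units the observed density is $7.0$, and so
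\begin{equation}
\rho_d=\rho_{\rm obs}\quad\text{at a $\tau$ with}\quad
90<\frac{1/\tau}{\rm MeV}<100 .
\end{equation}
This time, about 2~fm$/c$, is a typical time scale of the strong interactions.

The model has two consequences that can be tested. First, by (\ref{late}), the dark energy is a true constant. The model would be excluded if the evolution suggested by DESI~\cite{DESI} were confirmed.

Second, it constrains light particles, whereas (\ref{cahill}) constrains inaccessibly heavy ones. By (\ref{Q}), a minimally coupled scalar with $m\tau\ll1$, such as an axion, contributes $H_*^2/(64\pi^2\tau^2)$, and no other field can cancel this. For $t^*=10^{-5}$~s, no such particle can exist unless $1/\tau<4$~MeV.

The condition (\ref{assume}), like Cahill's, is an assumption, and I do not explain why it should hold or derive $\tau$. The numbers also depend on keeping the metric classical. The energy of gravitons at this order depends on how the metric is split into background and fluctuation. If they were counted as two massless minimal scalars, they would dominate (\ref{Q}), and the observed density would correspond to $1/\tau\approx3$~MeV.

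Changing the shape of $\varphi$ changes only the constant 1.62 in (\ref{electron}), although it can alter the muon and pion terms considerably. Changing the time of renormalization scales $\rho_d$ as $t^{*-2}$. For a Gaussian with $1/\tau$ anywhere between 10 and 70~MeV, the electron mass and the observed dark energy place $t^*$ between 4 and 7 microseconds, in the QCD era.

\begin{thebibliography}{99}
\bibitem{SN} A.~G. Riess \emph{et al.}, Astron. J. \textbf{116}, 1009 (1998); S.~Perlmutter \emph{et al.}, Astrophys. J. \textbf{517}, 565 (1999).
\bibitem{Planck} N.~Aghanim \emph{et al.}, Astron. Astrophys. \textbf{641}, A6 (2020).
\bibitem{Cahill} K.~Cahill, \emph{Is Dark Energy a Cosmic Casimir Effect?}, arXiv:1102.5572.
\bibitem{cutoff} M.~Maggiore, arXiv:1004.1782; D.~Bernard and A.~LeClair, arXiv:1211.4848.
\bibitem{Pauli} M.~Visser, arXiv:1808.04583; K.~Cahill, arXiv:1910.09953.
\bibitem{RVM} C.~Moreno-Pulido and J.~Sol\`a Peracaula, arXiv:2201.05827; J.~Sol\`a Peracaula, \`A.~Gonz\'alez-Fuentes, and C.~Moreno-Pulido, arXiv:2601.05218.
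\bibitem{Wald} R.~M. Wald, Phys. Rev. D \textbf{17}, 1477 (1978).
\bibitem{adiabatic} L.~Parker and S.~A. Fulling, Phys. Rev. D \textbf{9}, 341 (1974); A.~del Rio, J.~Navarro-Salas, and F.~Torrenti, Phys. Rev. D \textbf{90}, 084017 (2014); F.~J. Mara\~n\'on-Gonz\'alez and J.~Navarro-Salas, Phys. Rev. D \textbf{108}, 125001 (2023).
\bibitem{Olbermann} H.~Olbermann, \emph{States of Low Energy on Robertson-Walker Spacetimes}, arXiv:0704.2986.
\bibitem{Nadal} S.~Nadal-Gisbert, J.~Navarro-Salas, and S.~Pla, Phys. Rev. D \textbf{107}, 085018 (2023).
\bibitem{Degner} A.~Degner, Ph.D. thesis, Universit\"at Hamburg, DESY-THESIS-2013-002.
\bibitem{Hack} T.-P. Hack, arXiv:1306.3074.
\bibitem{Fewster} C.~J. Fewster, arXiv:gr-qc/9910060; M.~J. Pfenning and L.~H. Ford, arXiv:gr-qc/9608005.
\bibitem{ZS} Ya.~B. Zel'dovich and A.~A. Starobinsky, Sov. Phys. JETP \textbf{34}, 1159 (1972).
\bibitem{BD} N.~D. Birrell and P.~C.~W. Davies, \emph{Quantum Fields in Curved Space} (Cambridge University Press, 1982), Chap.~6.
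\bibitem{Inglis} D.~R. Inglis, Phys. Rev. \textbf{96}, 1059 (1954).
\bibitem{Zeldovich} Ya.~B. Zel'dovich, JETP Lett. \textbf{6}, 316 (1967).
\bibitem{DESI} DESI Collaboration, arXiv:2503.14738.
\end{thebibliography}
\end{document}
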